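# Long-Time Behavior of Absorbing Quantum Walks on a Box in Any Dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum walk confined by absorbing walls leaves behind a small but highly structured surviving state. We determine this state for a family of walks on $d$-dimensional boxes of size $n$, which includes every nontrivial two-state walk on the line and the Grover walk in the plane. Apart from its trapped component, the $t$-th power of the walk operator equals an explicit normal operator up to a norm error $O(\sqrt{n/t})$. This gives the spectral gap, the survival probability and the stable conditional distribution. It also proves the fractional quantum revivals that Kuklinski observed numerically in one and two dimensions, with the position, weight and shape of every peak. Finally, we compute the entropy near a revival and the limiting delay at which it is minimized.

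## 1 Introduction

Absorbing boundaries reflect part of an incoming quantum walk. This was discovered through absorption probabilities by Ambainis et al. [1], and those probabilities are now well understood on the line [2, 3]. Less is known about the particle that has not yet been absorbed.

Bach et al. [2] gave a wave packet argument that the survival probability between two walls decays like $t^{-1/2}$. Dhar et al. [4] derived related power laws perturbatively for a monitored continuous-time particle. Konno, Segawa and Štefaňák [5] identified the trapped states of Grover walks with sinks, and Higuchi, Morioka and Segawa [6] gave resonance expansions for a fixed walk on the line. For band-edge resonances of long one-dimensional Schrödinger operators, see [7].

The closest work is that of Kuklinski [8], who expanded the top eigenvalues and eigenvectors of the two-state walk on $n$ sites. He showed that these eigenvalues align at times of order $n^2$ and separate at times of order $n^3$. The walk operator is not normal, so these expansions do not by themselves control its powers, and the revivals in [8] are supported by numerics. Two further problems are left open there. One is the eigensystem and stable distribution of the two-dimensional Grover walk in a box. The other is the delay $\rho n$ between a nominal revival time and the time of minimum entropy.

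In this paper we prove a norm approximation of the powers themselves, for all $t\gg n$ and in every dimension (Theorem 4.1). For the Grover walk on an $n_1\times n_2$ rectangle it has the following consequences.

- The spectral gap is asymptotic to $\frac{\pi^2}{2}(n_1^{-3}+n_2^{-3})$.
- For $n\ll t\ll n^3$, an untrapped particle started in the bulk survives with probability asymptotic to $\sqrt{n_1n_2}/(2\pi t)$.
- In a square, a particle started at the center reappears at time $\frac mq\frac{n^2}{\pi}$ as a $q\times q$ grid of equal peaks of width $\sqrt n$.

We prove the corresponding statements on the line. There the optimal $\rho$ for late revivals tends to $(1+2|a|^2)/(8|a|^2)$, where $a$ is the diagonal entry of the coin.

Our starting point is the reduction of a Szegedy walk [9] to a scalar equation, whose version with boundary terms appears in Higuchi and Segawa [10]. On a box this equation separates, which yields the long-lived modes. The main difficulty is to show that everything else is either trapped or absorbed at rate $1/n$. For this we adapt the multiplier method of Morawetz [11], used for finite difference wave equations by Zuazua [12].

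Section 2 defines the walks and Section 3 constructs the long-lived modes. Section 4 proves the main theorem. Section 5 treats stable distributions and revivals, and Section 6 treats entropy.

## 2 Definitions and Methods

**Definition 2.1.** Let $E=\{\pm e_1,\dots,\pm e_d\}$, let $p_e>0$ with $\sum_{e\in E}p_e=1$, and put $\alpha(e)=\sqrt{p_e}$. Let $\Lambda=\prod_j\{1,\dots,n_j\}$. On $\ell^2(\Lambda\times E)$ define
$$U=I\otimes(2|\alpha\rangle\langle\alpha|-I),\qquad (S\psi)(x,e)=\psi(x+e,-e),$$
where $\psi=0$ outside $\Lambda$. The *absorbing quantum walk operator* is the contraction $Q=SU$.

Write
$$N_j=n_j+1,\qquad c_j=\sqrt{p_{e_j}p_{-e_j}},\qquad r_j=\sqrt{p_{-e_j}/p_{e_j}}.$$
We assume that the walk is either *symmetric* ($d\ge2$ and all $r_j=1$) or *biased* (all $r_j\neq1$). We also assume $n\le n_j\le hn$, with $h$ fixed and $n$ large. The constants in $\lesssim$ and $O(\cdot)$, and the changing constant $c>0$, depend only on the weights and $h$ unless stated otherwise. Inner products are antilinear in the first entry.

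Both walks of [8] belong to this family. Let $X$ be the flip $e\mapsto-e$, so that $XS$ is the usual moving shift.

*The line.* Take the moving shift with coin $\left[\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right]$, where $ab\ne0$. Conjugation by $(a/|a|)^x$ and a diagonal coin phase replaces $a,b$ by $|a|,|b|$. Conjugation by $X$ then gives $Q$ with $p_{\pm e_1}=(1\pm|b|)/2$. We write $y=|a|/|b|$.

*The plane.* The Grover walk is $XSU$ with $d=2$ and $p_e=1/4$. Let $Y$ multiply the components $\pm e_2$ by $-1$. Then $UX=-YUY$, so $XSU=-(XY)Q(XY)$.

These conjugations act site by site, so they preserve position distributions.

We next reduce $Q$ to scalar operators. Let $Ku=u\otimes\alpha$, so that $U=2KK^*-I$. The operator $S$ is self-adjoint, and $I-S^2$ projects onto the pairs $(x,e)$ with $x+e\notin\Lambda$. Let $A_j$ be the adjacency operator of $\Lambda$ in direction $j$, and let $B_j$ be the indicator of $x_j\in\{1,n_j\}$. Put
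$$T=K^*SK=\sum_jc_jA_j,\qquad D=K^*(I-S^2)K=\sum_jc_j\left(r_j1_{x_j=1}+r_j^{-1}1_{x_j=n_j}\right).$$
The operators $V_\pm=\frac12(S\pm S^2)K$ satisfy $SV_\pm=\pm V_\pm$. With $L=I-D-T$ and $L'=I-D+T$ we have $V_-^*V_-=\frac12L$ and $V_+^*V_+=\frac12L'$. Define
$$\mathcal B=\operatorname{Ran}V_-\oplus\operatorname{Ran}V_+,\qquad \mathcal D=\operatorname{Ran}S\ominus\mathcal B=\{\psi\in\operatorname{Ran}S:K^*\psi=K^*S\psi=0\}.$$

Both $S$ and $U$ preserve $\mathcal D$, and $Q=-S$ is unitary there. We call $\mathcal D$ the *trapped space* (compare [5]) and write $\Pi_{\mathcal D}$ for its orthogonal projection. Note that $Q\mathcal D^\perp\subset\mathcal B$. On the line, solving the defining equations site by site shows that $\mathcal D=\{0\}$.

**Lemma 2.1.** (a) Suppose $\lambda\ne0$ and
$$(T+\lambda^{-1}D)w=\tfrac12(\lambda+\lambda^{-1})w.\tag{1}$$
Then $\psi=(\lambda S-S^2)Kw$ satisfies $K^*\psi=\frac12(\lambda^2-1)w$ and $Q\psi=\lambda\psi$.

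(b) Let $\psi\in\operatorname{Ran}S$ be a unit vector and $|\lambda|=1$. Put $f=(\lambda-Q)\psi$ and $u=K^*\psi$. Then $\langle u,Du\rangle\le\frac12\|f\|$, and
$$(\lambda+S)\psi=2SKu+f,\tag{2}$$
$$(\lambda^2-1)\psi=2(\lambda S-S^2)Ku+(\lambda-S)f,\tag{3}$$
$$(\operatorname{Re}\lambda-T)u=\bar\lambda Du+\tfrac12\bar\lambda K^*(\lambda-S)f.\tag{4}$$

**Proof:** Part (a) and equation (2) follow from $Q=2SKK^*-S$ and $S^3=S$. Applying $\lambda-S$ to (2) gives (3), and applying $K^*$ to (3) gives (4). Finally,
$$4\langle u,Du\rangle=\|(I-S^2)U\psi\|^2=1-\|Q\psi\|^2\le2\|f\|.\qquad\Box$$

## 3 Eigensystem of the Absorbing Quantum Walk on a Box

The long-lived modes sit at points of the dispersion relation where the group velocity vanishes.

**Definition 3.1.** A *threshold* is a pair $\nu=(\varepsilon,\omega)$ with $\varepsilon\in\{\pm1\}^d$, $0<|\omega|<\pi$ and $\cos\omega=2\sum_jc_j\varepsilon_j$. Let $\Omega_\nu$ be the holomorphic function near $0\in\mathbb C^d$ with
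$$\cos\Omega_\nu(\kappa)=2\sum_jc_j\varepsilon_j\cos\kappa_j,\qquad\Omega_\nu(0)=\omega.$$
With $\alpha_\varepsilon(\pm e_j)=\varepsilon_j\alpha(\mp e_j)$, put
$$\mu_{\nu,j}=\frac{c_j\varepsilon_j}{\sin\omega},\qquad g_{\nu,j}=\frac{4c_j}{r_j+r_j^{-1}-2\varepsilon_j\cos\omega}>0,\qquad \xi_\nu=\frac{e^{i\omega}\alpha_\varepsilon-\alpha}{\sqrt2\,|\sin\omega|}.$$

Every $\varepsilon$ gives two thresholds, except for $\varepsilon=\pm(1,\dots,1)$ in the symmetric case. The function $\Omega_\nu$ is even in each variable, with quadratic part $\sum_j\mu_{\nu,j}\kappa_j^2$. Since $\langle\alpha,\alpha_\varepsilon\rangle=\cos\omega$, the vectors $\xi_{(\varepsilon,\pm\omega)}$ form an orthonormal basis of $\operatorname{span}\{\alpha,\alpha_\varepsilon\}$. For the same reason, $U\bar\xi_\nu=-e^{-2i\omega}\xi_\nu$.

Let $\delta>0$ be a small constant, to be fixed in Section 4. For integer vectors $l$ with $1\le l_j\le\delta n$, set
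$$\theta_j=\frac{\pi l_j}{n_j},\qquad\Gamma_\nu(l)=\sum_j\frac{g_{\nu,j}\theta_j^2}{n_j},$$
$$s_l(x)=\prod_j\sqrt{\frac2{N_j}}\sin\frac{\pi l_jx_j}{N_j},\qquad\varphi_{\nu,l}=\varepsilon^xs_l\otimes\xi_\nu,$$
where $\varepsilon^x=\prod_j\varepsilon_j^{x_j}$. Multiplying $s_l$ by $(-1)^{x_j}$ replaces $l_j$ by $N_j-l_j$, up to sign. Hence the $\varphi_{\nu,l}$ are orthonormal.

**Theorem 3.1.** For $\delta$ small and $n$ large, $Q$ has eigenvectors $\psi_{\nu,l}\in\mathcal B$ with eigenvalues
$$\lambda_{\nu,l}=\exp\left(i\Omega_\nu(\theta)-\Gamma_\nu(l)+O\left(\frac{|\theta|^4}{n}+\frac{|\theta|^2}{n^2}\right)\right).\tag{5}$$
For all coefficients $a_{\nu,l}$,
$$\Big\|\sum a_{\nu,l}(\psi_{\nu,l}-\varphi_{\nu,l})\Big\|^2\lesssim\sum|\theta|^2|a_{\nu,l}|^2,\qquad\|\psi_{\nu,l}-\varphi_{\nu,l}\|_\infty\lesssim n^{-d/2}|\theta|.\tag{6}$$
The vectors $\psi^\sharp_{\nu,l}=-e^{2i\omega}U\overline{\psi_{\nu,l}}$ are eigenvectors of $Q^*$ with eigenvalues $\overline{\lambda_{\nu,l}}$, and they also satisfy (6). The two families are biorthogonal, and
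$$J_{\nu,l}:=\langle\psi^\sharp_{\nu,l},\psi_{\nu,l}\rangle=1+O(|\theta|).$$
The implied constants do not depend on $\delta$.

**Proof:** *Construction.* For $\zeta\neq1$, the function
$$\beta(k,\zeta)=\frac1k\arctan\frac{\zeta\sin k}{1-\zeta\cos k}$$
is holomorphic and even in $k$ near $0$, and $\beta(0,\zeta)=\zeta/(1-\zeta)$. It is chosen so that $\sin(k\beta)=\zeta\sin(k+k\beta)$. For $\kappa$ in a fixed small polydisc, put $\lambda=e^{i\Omega_\nu(\kappa)}$ and
$$\beta_j^-=\beta(\kappa_j,\varepsilon_jr_j/\lambda),\qquad\beta_j^+=\beta(\kappa_j,\varepsilon_j/(r_j\lambda)),\qquad\Delta_j(\kappa)=1+\beta_j^-+\beta_j^+.$$
These functions are holomorphic and bounded because $e^{i\omega}$ is not real. The map $\kappa\mapsto(\pi l_j/(n_j+\Delta_j(\kappa)))_j$ is a contraction of the polydisc, so there is a unique solution of
$$\kappa_j\,(n_j+\Delta_j(\kappa))=\pi l_j,\qquad j=1,\dots,d.\tag{7}$$

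Let $w_j(x)=\varepsilon_j^x\sqrt{2/N_j}\,\sin(\kappa_j(x+\beta_j^-))$. By the choice of $\beta$ and (7),
$$w_j(0)=\frac{r_j}{\lambda}w_j(1),\qquad w_j(N_j)=\frac{1}{r_j\lambda}w_j(n_j).\tag{8}$$
Thus $w_j$ is an eigenvector, with eigenvalue $2\varepsilon_j\cos\kappa_j$, of the complex symmetric matrix
$$A_j+\lambda^{-1}\left(r_j1_{x_j=1}+r_j^{-1}1_{x_j=n_j}\right).\tag{9}$$
The product $w=\prod_jw_j(x_j)$ therefore solves (1). We set $\lambda_{\nu,l}=\lambda$ and $\psi_{\nu,l}=(\lambda S-S^2)Kw/(\sqrt2|\sin\omega|)$.

*Eigenvalues.* Direct evaluation gives
$$\Delta_j(0)=\frac1{1-\varepsilon_jr_je^{-i\omega}}-\frac1{1-\varepsilon_jr_je^{i\omega}}=-\frac{ig_{\nu,j}}{2\mu_{\nu,j}}.$$
Since $\Delta_j$ is even, (7) yields
$$\kappa_j=\theta_j\left(1+\frac{ig_{\nu,j}}{2\mu_{\nu,j}n_j}+O\left(\frac{|\theta|^2}n+\frac1{n^2}\right)\right).$$
Substituting this into $\Omega_\nu(\kappa)-\Omega_\nu(\theta)=\sum_j(\mu_{\nu,j}+O(|\theta|^2))(\kappa_j^2-\theta_j^2)$ proves (5).

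*Eigenvectors.* We use a Taylor expansion familiar from nonharmonic Fourier series. By (8), the formula
$$\sqrt2\,|\sin\omega|\,\psi_{\nu,l}(x,e)=\lambda\alpha(-e)w(x+e)-\alpha(e)w(x)$$
holds at boundary sites as well as interior ones. Write $\kappa_j=(\pi l_j+\upsilon_j)/N_j$, so that $\upsilon_j=\kappa_j(1-\Delta_j)=O(|\theta|)$. Expanding the sines into exponentials gives
$$(\psi_{\nu,l}-\varphi_{\nu,l})(x,e)=\varepsilon^x\prod_jN_j^{-1/2}\sum_{\iota\in\{\pm1\}^d}\left(b_{\iota,e}\,e^{i\sum_j\iota_j\upsilon_jx_j/N_j}-b^0_{\iota,e}\right)e^{i\pi\sum_j\iota_jl_jx_j/N_j}.$$
Here the coefficients are independent of $x$, with $b_{\iota,e}=O(1)$ and $b_{\iota,e}-b^0_{\iota,e}=O(|\theta|)$.

The bracket is a power series in the variables $x_j/N_j\in[0,1]$, and its coefficient of multi-index $k$ is $O(|\theta|/k!)$. This gives the pointwise bound in (6). For the norm bound, fix $\nu,\iota,e,k$ and use the orthogonality of the last exponentials on $\prod_j\mathbb Z/2N_j\mathbb Z$. Then sum over $\nu,\iota,e,k$.

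*Left eigenvectors.* The matrix $Q$ is real and $Q^*=UQU$, so $\psi^\sharp_{\nu,l}$ is an eigenvector of $Q^*$ as claimed. The map $\psi\mapsto-e^{2i\omega}U\bar\psi$ fixes $\varphi_{\nu,l}$. This transfers (6) and gives the estimate for $J_{\nu,l}$.

Biorthogonality is automatic for distinct eigenvalues. Suppose two distinct indices share the eigenvalue $\lambda$, with scalar solutions $w$ and $w'$. The factors $w_j,w_j'$ are then eigenvectors of the same matrix (9).

The corresponding eigenvalues of (9) cannot agree for every $j$, since (7) would then force the indices to coincide. Their $c_j$-weighted sums do agree, so they differ for at least two values of $j$. For those $j$ we have $w_j^{\mathsf T}w_j'=0$. Each term of $D$ acts in only one direction, so $w^{\mathsf T}w'=w^{\mathsf T}Dw'=0$. Equation (1) then gives $w^{\mathsf T}Tw'=0$. The form $\psi^{\mathsf T}U\psi'$ is a linear combination of these three quantities, so it vanishes. $\Box$

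On the line, (5) agrees with Proposition 4.2 of [8].

Let $\mathbf1=(1,\dots,1)$. By (5), $\log|\lambda_{\nu,l}|=-\Gamma_\nu(l)(1+O(\delta^2+n^{-1}))$. Also $\Gamma_\nu(l)-\Gamma_\nu(\mathbf 1)\gtrsim\Gamma_\nu(l)$ for $l\ne\mathbf1$. We may therefore take $\delta$ so small that $|J_{\nu,l}|\ge\frac12$ and
$$|\lambda_{\nu,l}|\le e^{-c|\theta|^2/n},\qquad|\lambda_{\nu,l}|\le|\lambda_{\nu,\mathbf1}|\,e^{-c|l|^2/n^3}\quad(l\neq\mathbf1).\tag{10}$$

## 4 Powers of the Absorbing Quantum Walk Operator

We now show that the modes of Theorem 3.1 are the only long-lived ones. In the next two proofs, $\psi\in\mathcal B$ is a unit vector, $|\lambda|=1$, and $u,f$ are as in Lemma 2.1(b). We write $\|f\|=\eta/n$ and may assume $\eta\le1$. That lemma gives
$$\|B_ju\|^2+\|Du\|^2\lesssim\eta/n.\tag{11}$$
We also put $\tilde x_j=x_j-N_j/2$.

**Lemma 4.1.** There is $\eta_0>0$ such that $\|(\lambda-Q)\psi\|\ge\eta_0/n$ for every unit vector $\psi\in\mathcal B$ and every unimodular $\lambda$ within $\eta_0$ of $\pm1$.

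**Proof:** Conjugation by $(-1)^{x_1+\dots+x_d}$ preserves $\mathcal B$, sends $Q$ to $-Q$, and sends $L$ to $L'$. We may thus take $\lambda$ near $1$.

*Biased case.* Here $\|T\|\le2\sum_j c_j<1$, so (4) and (11) give $\|u\|\lesssim\sqrt\eta$. Applying $K^*$ to (2) gives $\|K^*S\psi\|\lesssim\sqrt\eta$. Hence $\|V_\pm^*\psi\|\lesssim\sqrt\eta$.

Now $L=\sum_j\nabla_j^*\nabla_j$, where $\nabla_jw(x)=\sqrt{p_{e_j}}\,w(x)-\sqrt{p_{-e_j}}\,w(x+e_j)$ for $x_j<n_j$. The summands commute. Each $\nabla_j\nabla_j^*$ is tridiagonal with diagonal $p_{e_j}+p_{-e_j}$ and off-diagonal $-c_j$, so it is at least $(\sqrt{p_{e_j}}-\sqrt{p_{-e_j}})^2>0$. The nonzero eigenvalues of $L$ and $L'$ are therefore bounded below. Since $\psi\in\mathcal B$, we get $1\lesssim\eta$.

*Symmetric case.* Now $L=\sum_j c_jL_j$, where $L_j=2-A_j-B_j$ is the graph Laplacian in direction $j$. Write $\psi=V_-z+V_+v$. Since $V_-$ annihilates constants, we take $z$ of mean zero. Equation (2) becomes
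$$f=V_-z_f+V_+\big((\lambda+1)v-2u\big),\qquad z_f=(\lambda-1)z-2u.$$
The two terms are orthogonal. Consequently
$$\langle z_f,Lz_f\rangle\le2\|f\|^2,\qquad\langle z,Lz\rangle\le2,\qquad1\lesssim\langle z,Lz\rangle+\|u\|^2+\|f\|^2.\tag{12}$$
We have $K^*S\psi=u+Lz$, so applying $K^*S$ to (2) gives
$$Lz=(\bar\lambda-1)u+R,\qquad R=\bar\lambda(K^*Sf-2Du),\qquad\|R\|^2\lesssim\eta/n.\tag{13}$$

Define the multipliers
$$M_jw(x)=(\tilde x_j+\tfrac12)\big(w(x+e_j)-w(x)\big)1_{x_j<n_j}+(\tilde x_j-\tfrac12)\big(w(x)-w(x-e_j)\big)1_{x_j>1}$$
and $M=\sum_jM_j+(d-1)I$. Summation by parts gives
$$\operatorname{Re}\langle M_jw,w\rangle=-\|w\|^2+\tfrac{n_j}2\|B_jw\|^2,\qquad\operatorname{Re}\langle M_jw,L_jw\rangle=\langle w,L_jw\rangle-\tfrac12\|L_jw\|^2.$$
For $k\ne j$, the first identity applied to $L_k^{1/2}w$ evaluates $\operatorname{Re}\langle M_jw,L_kw\rangle$. Put $\mathcal T=\sum_{j\ne k}c_k\langle z,B_jL_kz\rangle\ge0$. Summing these identities, we find
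$$\operatorname{Re}\langle Mz,Lz\rangle\ge\langle z,Lz\rangle-\tfrac12\sum_jc_j\|L_jz\|^2+\tfrac n2\mathcal T,$$
$$2\operatorname{Re}\langle Mu,u\rangle=-2\|u\|^2+\sum_jn_j\|B_ju\|^2.$$
Pair (13) with $Mz$, and use $\langle Mz,(\bar\lambda-1)u\rangle=\langle M(2u+z_f),u\rangle$. The result is
$$\langle z,Lz\rangle+2\|u\|^2+\tfrac n2\mathcal T\le\tfrac12\sum_jc_j\|L_jz\|^2+\sum_jn_j\|B_ju\|^2+\operatorname{Re}\langle Mz_f,u\rangle+\operatorname{Re}\langle Mz,R\rangle.\tag{14}$$

We bound the four terms on the right.

1. The $L_j$ commute and are nonnegative, so the first term is $O(\|Lz\|^2)$. By (13) this is $O(|\lambda-1|^2+\eta)$.

2. The second term is $O(\eta)$ by (11).

3. The Poincaré inequality gives $\|Mw\|\lesssim n\langle w,Lw\rangle^{1/2}$ for $w$ of mean zero. So the mean-zero part of $z_f$ contributes $O(\eta)$ to the third term. If $u_0$ is the mean of $u$, then the mean of $z_f$ is $-2u_0$, which contributes $-2(d-1)|\Lambda||u_0|^2\le0$.

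4. We have $|\langle Mz,K^*Sf\rangle|\lesssim\eta$ in the same way. For $\langle Mz,Du\rangle$ we need $Mz$ on the boundary. First, $\|B_jz\|^2\lesssim n^{-1}\|z\|^2+n\langle z,L_jz\rangle\lesssim n$. Next, $\|B_jM_kz\|\lesssim n\sqrt{\mathcal T}$ for $k\neq j$. Finally, by (11) and (13),
$$\|B_jM_jz\|\le n\|B_jL_jz\|\lesssim n\Big(\|B_jLz\|+\sum_{k\ne j}\|B_jL_kz\|\Big)\lesssim\sqrt{n\eta}+n\sqrt{\mathcal T}.$$
Thus $|\langle Mz,Du\rangle|\lesssim\sqrt\eta+\sqrt{n\eta\mathcal T}$, and the fourth term is at most $\frac n2\mathcal T+O(\sqrt\eta)$.

Combining (12) and (14) gives $1\lesssim|\lambda-1|^2+\sqrt\eta$, which proves the lemma. $\Box$

Let $\mathcal N$ be the set of vectors in $\mathcal B$ that are orthogonal to every $\psi^\sharp_{\nu,l}$. This subspace is invariant under $Q$.

**Lemma 4.2.** For a sufficiently small fixed $\delta$, we have $\|(\lambda-Q)\psi\|\ge c/n$ for every unit vector $\psi\in\mathcal N$ and every $|\lambda|=1$.

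**Proof:** By Lemma 4.1 we may assume $|\lambda\pm1|\ge\eta_0$. The implied constants below do not depend on $\delta$. Let
$$R_ju(x)=(\tilde x_j+\tfrac12)u(x+e_j)-(\tilde x_j-\tfrac12)u(x-e_j),$$
with $u=0$ outside $\Lambda$. This operator is skew-adjoint and commutes with $A_k$ and $B_k$ for $k\ne j$. Comparing matrix entries shows that $[A_j,R_j]=A_j^2-4+N_jB_j$. Hence
$$c_j\langle u,(4-A_j^2)u\rangle=c_jN_j\|B_ju\|^2+2\operatorname{Re}\langle(\operatorname{Re}\lambda-T)u,R_ju\rangle.$$

Insert (4) on the right. The term containing $f$ is $O(\eta)$ because $\|R_j\|\lesssim n$. For the term containing $Du$, we have $\|B_kR_ju\|\lesssim n\|B_ku\|$ when $k\ne j$, and $\|B_jR_ju\|\lesssim n\|B_jA_ju\|$. Applying $B_j$ to (4) and using (11) gives $\|B_jA_ju\|\lesssim\sqrt{\eta/n}$. It follows that
$$\langle u,(4-A_j^2)u\rangle\lesssim\eta\qquad\text{for every }j.$$

On the sine basis, $4-A_j^2$ has eigenvalues $4\sin^2(\pi l_j/N_j)$. Therefore
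$$u=\sum_\varepsilon\varepsilon^xv_\varepsilon+u',\qquad\|u'\|\lesssim\sqrt\eta/\delta,$$
where each $v_\varepsilon$ lies in the span of the $s_l$ with all $l_j\le\delta n$.

In the symmetric case, $T=\pm1+O(\delta^2)$ on the two components with $\varepsilon=\pm\mathbf1$. For $\delta$ small compared with $\eta_0$, equation (4) shows that these components are $O(\sqrt\eta)$. We absorb them into $u'$. Every remaining $\varepsilon$ belongs to a threshold.

Extend $v_\varepsilon$ by zero. Both $\|v_\varepsilon(\cdot\pm e_j)-v_\varepsilon\|^2$ and $\|B_jv_\varepsilon\|^2$ are at most $\langle v_\varepsilon,(2-A_j)v_\varepsilon\rangle\lesssim\delta^2$. Thus
$$(\lambda S-S^2)K\varepsilon^xv_\varepsilon=\varepsilon^xv_\varepsilon\otimes(\lambda\alpha_\varepsilon-\alpha)+O(\delta).$$
The main term lies in the span $\mathcal M$ of the $\varphi_{\nu,l}$. By (3), the distance from $\psi$ to $\mathcal M$ is $O(\delta+\sqrt\eta/\delta)$.

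On the other hand, $\langle\varphi_{\nu,l},\psi\rangle=\langle\varphi_{\nu,l}-\psi^\sharp_{\nu,l},\psi\rangle$. By (6), the projection of $\psi$ onto $\mathcal M$ has norm $O(\delta)$. Hence $1\lesssim\delta+\sqrt\eta/\delta$, and fixing $\delta$ small gives $\eta\ge c$. $\Box$

We can now state the main result. Define the normal operator
$$W_t=\sum_{\nu,l}e^{t(i\Omega_\nu(\theta)-\Gamma_\nu(l))}\,|\varphi_{\nu,l}\rangle\langle\varphi_{\nu,l}|.$$

**Theorem 4.1.** For all $t\ge n$, in operator norm,
$$Q^t(I-\Pi_{\mathcal D})=\sum_{\nu,l}\frac{\lambda_{\nu,l}^t}{J_{\nu,l}}|\psi_{\nu,l}\rangle\langle\psi^\sharp_{\nu,l}|+O(e^{-ct/n}),\tag{15}$$
$$\|Q^t(I-\Pi_{\mathcal D})-W_t\|\lesssim(n/t)^{1/2}e^{-ct/n^3}.\tag{16}$$
If $\psi_0=|x_0\rangle\otimes\chi$ is a unit vector supported at one site, then
$$\|Q^t(I-\Pi_{\mathcal D})\psi_0-W_t\psi_0\|\lesssim(n/t)^{1/2+d/4}e^{-ct/n^3}.\tag{17}$$

**Proof:** We first turn Lemma 4.2 into decay by a standard time cutoff. For a unit vector $\psi\in\mathcal N$ and $m\in\mathbb N$, let $b_t=\max(0,m-|t-m|)$ and $X_t=b_tQ^t\psi$. Then $X_{t+1}-QX_t=(b_{t+1}-b_t)Q^{t+1}\psi$. Plancherel's theorem on $\mathbb Z$ and Lemma 4.2 give
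$$\tfrac23m^3\|Q^{2m}\psi\|^2\le\sum_t\|X_t\|^2\lesssim n^2\sum_t\|X_{t+1}-QX_t\|^2\le2mn^2.$$
For $m$ a large multiple of $n$ we obtain $\|Q^{2m}|_{\mathcal N}\|\le\frac12$. Hence $\|Q^t|_{\mathcal N}\|\lesssim e^{-ct/n}$.

By Theorem 3.1, the operator $\Pi=\sum J_{\nu,l}^{-1}|\psi_{\nu,l}\rangle\langle\psi^\sharp_{\nu,l}|$ is a uniformly bounded projection that commutes with $Q$. All $\psi_{\nu,l}$ and $\psi^\sharp_{\nu,l}$ are orthogonal to $\mathcal D$. Thus $Q(I-\Pi_{\mathcal D}-\Pi)$ maps into $\mathcal N$, and (15) follows.

Put $\mathcal E_l=|\theta|e^{-ct|\theta|^2/n}$. By (5), (10) and $|\theta|\gtrsim1/n$,
$$\left|\lambda_{\nu,l}^tJ_{\nu,l}^{-1}-e^{t(i\Omega_\nu(\theta)-\Gamma_\nu(l))}\right|\lesssim\mathcal E_l.$$
In the sum (15), replace in turn $\psi_{\nu,l}$ by $\varphi_{\nu,l}$, the scalar coefficient by that of $W_t$, and $\psi^\sharp_{\nu,l}$ by $\varphi_{\nu,l}$. By the norm bound in (6), each step costs $O(\sup_l\mathcal E_l)$ in operator norm. This gives (16).

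For $\psi_0$ supported at one site, the pointwise bound in (6) shows that each step costs $O(n^{-d/2}(\sum_l\mathcal E_l^2)^{1/2})$. Comparing this Gaussian sum with an integral gives (17). $\Box$

Call $x_0$ a *bulk* site if its distance from the boundary is at least a fixed multiple of $n$. For such a site, $\|W_t\psi_0\|$ has order $(n/t)^{d/4}$ when $n\le t\le n^3$, provided $\chi$ overlaps some $\xi_\nu$. So (17) is a relative error of order $\sqrt{n/t}$ on this whole range.

**Proposition 4.1.** The spectral radius of $Q$ on $\mathcal D^\perp$ is
$$1-\pi^2\min_\nu\sum_j\frac{g_{\nu,j}}{n_j^3}+O(n^{-4}).$$
For $\psi_0=|x_0\rangle\otimes\chi$ and $t\ge n$, the excess survival probability $\|Q^t\psi_0\|^2-\|\Pi_{\mathcal D}\psi_0\|^2$ equals
$$\sum_\nu|\langle\xi_\nu,\chi\rangle|^2\prod_j\left[\frac2{N_j}\sum_{k\ge1}e^{-2\pi^2g_{\nu,j}k^2t/n_j^3}\sin^2\frac{\pi kx_{0,j}}{N_j}\right]+O\left((n/t)^{\frac{d+1}2}e^{-ct/n^3}\right).$$
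For bulk $x_0$ and $n\ll t\ll n^3$, the $j$-th bracket is asymptotic to $(n_j/(8\pi g_{\nu,j}t))^{1/2}$.

**Proof:** The first claim follows from (5), (10) and (15). The second follows from (17) and the orthonormality of the $\varphi_{\nu,l}$, since the terms with $k>\delta n$ contribute $O(e^{-ct/n})$. The last claim follows by Poisson summation. $\Box$

For example, take $p_e=1/(2d)$ on a cube. If $\varepsilon$ has $m$ negative entries, then $\sum_jg_{\nu,j}=\frac12\left(\frac{d-m}m+\frac m{d-m}\right)$. The gap is therefore asymptotic to $\pi^2/n^3$ for even $d$, and to $\frac{d^2+1}{d^2-1}\pi^2/n^3$ for odd $d\ge3$.

## 5 Stable Distributions and Fractional Quantum Revivals

Fix $\chi$ and let $\psi_0=|x_0\rangle\otimes\chi$. The position distribution of the untrapped part is
$$P_t(x)=\frac{\sum_e|(Q^t(I-\Pi_{\mathcal D})\psi_0)(x,e)|^2}{\|Q^t(I-\Pi_{\mathcal D})\psi_0\|^2}.$$
This is the distribution conditioned on survival whenever $\psi_0\perp\mathcal D$. That condition always holds on the line, and it holds in every dimension for $\chi=\alpha$. We have
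$$(W_t\psi_0)(x)=\sum_\nu e^{i\omega t}\varepsilon^{x-x_0}F_{\nu,t}(x)\langle\xi_\nu,\chi\rangle\xi_\nu,$$
$$F_{\nu,t}(x)=\sum_le^{t(i\Omega_\nu(\theta)-i\omega-\Gamma_\nu(l))}s_l(x_0)s_l(x).$$

The line and the plane each have four thresholds. They arise from a reference threshold $\nu$ by the symmetries $\omega\mapsto-\omega$ and $(\varepsilon,e^{i\omega})\mapsto(-\varepsilon,-e^{i\omega})$. The first conjugates $F_{\nu,t}$ and $\xi_\nu$, and the second leaves them unchanged. In both models $g_{\nu,j}=g$ is constant, and
$$\Omega_\nu(\theta)=\omega+\sum_j\mu_j\left(\theta_j^2-\frac{\gamma}{12}\theta_j^4\right)+O(|\theta|^6),$$
with the following values.

| | $\varepsilon$ | $\omega$ | $\mu_j$ | $g$ | $\gamma$ |
|---|---|---|---|---|---|
| line | $1$ | $\arccos\lvert a\rvert$ | $y/2$ | $y^2$ | $1+3y^2$ |
| plane | $(1,-1)$ | $\pi/2$ | $\frac14,-\frac14$ | $\frac12$ | $1$ |

Let $1_t(x)$ be the indicator of $\sum_j(x_j-x_{0,j})\equiv t\pmod2$. Put $Z=|\langle\xi_\nu,\chi\rangle|^2+|\langle\bar\xi_\nu,\chi\rangle|^2$. Since $\xi_\nu\perp\bar\xi_\nu$, in these two models
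$$\sum_e|(W_t\psi_0)(x,e)|^2=4Z\,1_t(x)\,|F_{\nu,t}(x)|^2.\tag{18}$$
We have $Z=1$ on the line, and also in the plane when $\chi=\alpha$. From now on we assume $Z>0$ in these models and let constants depend on $Z$.

For a bulk start and $n\ll t\ll n^3$, Proposition 4.1 now gives the excess survival probabilities $\sqrt{n/(2\pi y^2t)}$ on the line and $Z\sqrt{n_1n_2}/(2\pi t)$ in the plane.

**Proposition 5.1.** On the line or the plane, for bulk $x_0$ and all $t\ge n^3$,
$$\sum_x\left|P_t(x)-2\cdot1_t(x)\,s_{\mathbf1}(x)^2\right|\lesssim n^{-1}+e^{-ct/n^3}.$$

**Proof:** Equation (7) respects the two symmetries above, so the four eigenvalues with $l=\mathbf1$ are exactly $\pm\lambda,\pm\bar\lambda$ for some $\lambda$. By (6), (10) and (15),
$$|\lambda|^{-t}Q^t(I-\Pi_{\mathcal D})\psi_0=\sum_\nu\left(\frac{\lambda_{\nu,\mathbf1}}{|\lambda|}\right)^t\langle\varphi_{\nu,\mathbf1},\psi_0\rangle\varphi_{\nu,\mathbf1}+O\left(n^{-d/2}(n^{-1}+e^{-ct/n^3})\right).$$
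The main term has norm of order $n^{-d/2}$. As in (18), its position density is proportional to $1_ts_{\mathbf1}^2$. Finally, $2\sum_x1_ts_{\mathbf1}^2=1$. $\Box$

We turn to revivals, first for an arbitrary walk in our family and an arbitrary threshold $\nu$. Let $n_j=h_jn$ with fixed positive integers $h_j$. Consider integer times $t=\sigma n^2+\rho n$, where $\rho$ is bounded and $\sigma>0$ is fixed with
$$\frac{4\pi\sigma\mu_{\nu,j}}{h_j^2}=\frac{m_j}{q_j}\quad\text{in lowest terms},\qquad q_j\ge1.\tag{19}$$
Constants may now depend on $\sigma$ and on the bound for $\rho$. Let $\Omega^{(4)}_\nu$ be the quartic part of $\Omega_\nu$, and define
$$\hat G(\kappa)=\exp\Big(\sum_j\Big(i\rho\mu_{\nu,j}-\frac{\sigma g_{\nu,j}}{h_j}\Big)\kappa_j^2+i\sigma\Omega_\nu^{(4)}(\kappa)\Big),\qquad G(z)=\int_{\mathbb R^d}\hat G(\kappa)e^{i\kappa\cdot z}\frac{d\kappa}{(2\pi)^d}.$$
The weights of the peaks are Gauss sums, as in the classical Talbot effect [13]:
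$$\mathcal G_j(k)=\frac1{4q_j}\sum_{l=0}^{4q_j-1}\exp\left(\frac{i\pi(m_jl^2+2kl)}{4q_j}\right).$$

**Theorem 5.1.** For every $x_0$, with an error $O(n^{-1-d/4})$ in $\ell^2(\Lambda)$,
$$F_{\nu,t}(x)=n^{-d/2}\sum_{\iota\in\{\pm1\}^d}\sum_{k\in\mathbb Z^d}\Big(\prod_j\iota_j\mathcal G_j(k_j)\Big)\,G\left(\frac{x-X^{\iota,k}}{\sqrt n}\right),\qquad X^{\iota,k}_j=\iota_jx_{0,j}+\frac{k_jN_j}{2q_j}.$$

**Proof:** Put $\kappa_j=\sqrt n\,\pi l_j/N_j$. By (19), the quadratic part of $\sigma n^2\Omega_\nu(\theta)$ is exactly $\sum_j\pi m_jl_j^2/(4q_j)$. The rest of the exponent in $F_{\nu,t}$ agrees with that of $\hat G(\kappa)$ up to $O((|\kappa|^2+|\kappa|^6)/n)$. Hence the coefficient of $s_l(x_0)s_l(x)$ is
$$\prod_je^{i\pi m_jl_j^2/(4q_j)}\left(\hat G(\kappa)+O(n^{-1}e^{-c|\kappa|^2})\right).$$
The error contributes $O(n^{-1-d/4})$ in $\ell^2$. Removing the restriction $l_j\le\delta n$ has an exponentially small cost.

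The main term is even in each $l_j$. We may therefore sum over all $l\in\mathbb Z^d$, with $s_l(x_0)s_l(x)$ replaced by
$$\prod_j\frac1{2N_j}\sum_{\iota_j=\pm1}\iota_j\,e^{i\pi l_j(x_j-\iota_jx_{0,j})/N_j}.$$
The sequence $e^{i\pi m_jl^2/(4q_j)}$ has period $4q_j$, so it equals $\sum_{k=0}^{4q_j-1}\mathcal G_j(k)e^{-i\pi kl/(2q_j)}$. Substituting this and applying Poisson summation in $l$ gives the formula. $\Box$

On the line and the plane $\hat G$ factors, so $G(z)=\prod_jG_j(z_j)$. Define the probability densities
$$\Phi_j(z)=\frac{|G_j(z)|^2}{\|G_j\|_2^2},\qquad G_j(z)=\int_{\mathbb R}\exp\left(i\kappa z-\frac{\sigma g}{h_j}\kappa^2+i\mu_j\Big(\rho\kappa^2-\frac{\sigma\gamma}{12}\kappa^4\Big)\right)\frac{d\kappa}{2\pi}.\tag{20}$$

**Theorem 5.2.** On the line or the plane, assume (19) and $|x_{0,j}-N_j/2|\le1$ for each $j$. Let $q=\prod_jq_j$, and let $\mathcal X$ be the grid of $q$ points with coordinates $X_j=(2k_j-1)N_j/(2q_j)$, $1\le k_j\le q_j$. Then
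$$\sum_x\Big|P_t(x)-\frac{2\cdot1_t(x)}{q\,n^{d/2}}\sum_{X\in\mathcal X}\prod_j\Phi_j\Big(\frac{x_j-X_j}{\sqrt n}\Big)\Big|\lesssim n^{-1/2}.$$

**Proof:** Replacing $x_{0,j}$ by $N_j/2$ in Theorem 5.1 costs $O(n^{-1/2-d/4})$ in $\ell^2$. The two families of peaks in direction $j$ then coincide. The peak at $(q_j+k)N_j/(2q_j)$ has weight $\mathcal G_j(k)-\mathcal G_j(k+2q_j)$.

Only odd $l=2r+1$ contribute to this difference. Up to a phase, it equals
$$\frac1{2q_j}\sum_{r=0}^{2q_j-1}a_r,\qquad a_r=e^{i\pi(m_jr(r+1)+kr)/q_j}.$$
Since $m_j$ and $q_j$ are coprime, $a_{r+q_j}=(-1)^{q_j+k+1}a_r$. So the weight vanishes when $q_j+k$ is even. When $q_j+k$ is odd, $a_r$ has period $q_j$, and
$$\Big|\sum_{r\bmod q_j}a_r\Big|^2=\sum_{s\bmod q_j}a_s\sum_{r\bmod q_j}e^{2\pi im_jrs/q_j}=q_j.$$
The weight then has modulus $q_j^{-1/2}$.

The remaining centers inside the box are the points of $\mathcal X$. They lie at distance of order $n$ from one another and from the boundary. As $G$ is a Schwartz function, cross terms and exterior peaks are smaller than any power of $1/n$.

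By (17), replacing the true state by $W_t\psi_0$ has relative error $O(n^{-1/2})$. We conclude by inserting the peaks into (18) and normalizing. The factor $2$ appears because the parity sublattice has density $\frac12$. $\Box$

On the line with $h_1=1$, condition (19) reads $\sigma=\tau m/(8q)$ with $\tau=4/(\pi y)$. Theorem 5.2 thus proves the observation in [8] that $q$ evenly spaced peaks appear at these times.

In the plane, take $\sigma=z/\pi$ with $z$ a positive rational. The grid then has size $q_1\times q_2$, where $q_j$ is the denominator of $z/h_j^2$. This covers both the square and the rectangular boxes of [8].

## 6 Entropy Minimization

Following [8, 14], we measure the sharpness of a revival by its Shannon entropy $H$. For a density, $H$ denotes the differential entropy. Put
$$\mathcal H(\sigma,\rho)=\sum_jH[\Phi_j],\qquad\rho_j=\frac{\gamma h_j}{8g},\qquad\rho_*=\frac{\sum_jh_j^2\rho_j}{\sum_jh_j^2}.$$

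**Theorem 6.1.** In the setting of Theorem 5.2, the following hold.

(a) As $n\to\infty$, uniformly for bounded $\rho$,
$$H[P_t]=\frac d2\log n+\log\frac q2+\mathcal H(\sigma,\rho)+o(1).$$

(b) For every $\sigma>0$, the variance of $\Phi_j$ is minimized exactly at $\rho=\rho_j$.

(c) For every $\sigma>0$, the function $\mathcal H(\sigma,\cdot)$ attains its minimum. As $\sigma\to\infty$, all its minimizers converge to $\rho_*$.

**Proof:** (a) Two distributions on $\Lambda$ at $\ell^1$ distance $\epsilon\le\frac12$ have entropies differing by at most $\epsilon\log(|\Lambda|/\epsilon)$ [15, Theorem 17.3.3]. By Theorem 5.2, we may therefore replace $P_t$ by the explicit sum of peaks. We may also keep only the nearest peak at each site and renormalize.

The entropy is then $\log(qn^{d/2}/2)$ plus a Riemann sum for $\mathcal H$, up to $o(1)$. These sums converge uniformly, because the $\Phi_j$ range over a bounded set of Schwartz functions.

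(b) Let $v_j=h_j/(4\sigma g)$ and substitute $\kappa=\sqrt{v_j}\,k$ in (20). This shows that $\Phi_j$ is a dilation, independent of $\rho$, of the density $\Phi_{A,B}\propto|G_{A,B}|^2$, where
$$\hat G_{A,B}(k)=e^{-k^2/4+i(Ak^2-Bk^4)},\qquad A=\mu_jv_j\rho,\qquad 6B=\mu_jv_j\rho_j.$$
The density $\Phi_{A,B}$ is even. By Plancherel's theorem, with $k$ a standard normal variable,
$$\operatorname{Var}\Phi_{A,B}=\tfrac14+\mathbb E(2Ak-4Bk^3)^2=\tfrac14+4(A-6B)^2+96B^2.\tag{21}$$
This is minimized at $A=6B$, that is, at $\rho=\rho_j$.

(c) The function $H[\Phi_{A,B}]$ is continuous. The dispersive estimate for the free Schrödinger group gives $\|G_{A,B}\|_\infty\lesssim|A|^{-1/2}\|G_{0,B}\|_1$. Hence $H[\Phi_{A,B}]\ge\log|A|-O(1)$ for bounded $B$, and minimizers exist.

As $\sigma\to\infty$ we have $B=O(1/\sigma)$, while
$$H[\Phi_{A,0}]=H[\Phi_{0,0}]+\tfrac12\log(1+16A^2).$$
Comparison with $\rho=0$ shows that $A\to0$ in every direction along any family of minimizers.

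It remains to expand near $A=B=0$. Let $\epsilon^2=A^2+B^2$. The first-order change of $G_{A,B}$ is purely imaginary, whereas $G_{0,0}$ is real. Therefore
$$|\Phi_{A,B}(z)-\Phi_{0,0}(z)|\lesssim\epsilon^2(1+|z|)^{-4}.$$
The relative entropy of $\Phi_{A,B}$ with respect to $\Phi_{0,0}$ is
$$\mathcal K=\int\Phi_{0,0}\,(r\log r-r+1)\,dz,\qquad r=\Phi_{A,B}/\Phi_{0,0}.$$
For each fixed $z$ the integrand is $O(\epsilon^4)$. Since $0\le r\log r-r+1\le|r-1|\max(1,\log r)$, it is also $O(\epsilon^2(1+|z|)^{-2})$ uniformly in $z$. Dominated convergence gives $\mathcal K=o(\epsilon^2)$.

As $-\log\Phi_{0,0}=2z^2+\text{const}$, equation (21) yields
$$H[\Phi_{A,B}]=H[\Phi_{0,0}]+8(A-6B)^2+192B^2+o(\epsilon^2).$$
The value $|\mu_j|$ does not depend on $j$. Summing over $j$, we obtain, for $\rho/\sigma\to0$,
$$\mathcal H(\sigma,\rho)=C(\sigma)+\frac{\mu_1^2}{2g^2\sigma^2}\sum_jh_j^2(\rho-\rho_j)^2+o\left(\frac{1+\rho^2}{\sigma^2}\right),$$
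where $C(\sigma)$ is independent of $\rho$. Comparing a minimizer with $\rho_*$ gives $(\rho-\rho_*)^2=o(1+\rho^2)$, so $\rho\to\rho_*$. $\Box$

By (a), the delays minimizing $H[P_t]$ over a large fixed window $|\rho|\le R$ can accumulate, as $n\to\infty$, only at minimizers of $\mathcal H(\sigma,\cdot)$. For late revivals, (c) gives
$$\rho_*=\frac{1+2|a|^2}{8|a|^2}\ \text{ on the line with }h_1=1,\qquad\rho_*=\frac{h_1^3+h_2^3}{4(h_1^2+h_2^2)}\ \text{ in the plane}.$$
For $y=1$ and $n=400$, the delay $\rho_*n$ is $200$ steps. Figure 5 of [8] reports a delay of $195$ steps at $\sigma=\tau/2$.

## 7 Conclusion

After a few crossings of the box, an absorbing walk in our family consists of its trapped part and a superposition of damped sine modes at the thresholds. The error in this description is controlled in norm. The power law for survival, the revivals at $t\asymp n^2$ and the stable distribution beyond $t\asymp n^3$ all follow from it, and they now cover the two-dimensional Grover walk as well as the line.

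Some questions remain. We have not treated weights that are biased in some directions and symmetric in others, because the proof of Lemma 4.1 does not cover them. Domains other than boxes would need a replacement for separation of variables. At fixed $\sigma$, the optimal delay is characterized as a minimizer of the explicit function $\mathcal H(\sigma,\cdot)$, but we have not shown that this minimizer is unique.
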